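# Finite Size Scaling for First Order Transitions: Potts Model Beyond Large $q$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The bulk and surface finite-size scaling algorithm of de Oliveira is analysed rigorously for the $q$-state Potts model. For every $q\ge3$ and every dimension $D\ge D_0$, with $D_0$ independent of $q$, we prove that the magnetic exponent is ${\cal Y}=D$ and obtain the scaling functions exactly. The surface correlation at the transition equals $q/(q+1)$ up to exponentially small errors. In any dimension, including $D=3$, we also give a test on finitely many lattices which, if passed, proves that the transition is first-order with ${\cal Y}=D$.

## Introduction

Majority rules, applied to a whole lattice and to two distant surfaces, are the basis of a finite-size scaling algorithm due to de Oliveira [1]. De Oliveira, Moss de Oliveira, Cordeiro and Stauffer [2] simulated it for Potts models in two and three dimensions. They found a magnetic exponent close to $D$ at first-order transitions, and proposed this as a way of recognizing them. Our aim is to prove such behavior.

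Each of the $N$ sites of a periodic lattice with even sides carries a color $\sigma_x\in\{1,\dots,q\}$, with $q\ge3$. We also write it as a basis vector $s_x$ of $\mathbb R^q$. Let $E$ be the number of bonds joining equal colors, and let $\rho=N^{-1}\sum_xs_x$. A configuration has weight $\exp(JE+NH\cdot\rho)$, and $H=0$ unless stated otherwise.

On a cube of side $L$, ref. [2] considers three averages, in which we break ties at random.

- The surface correlation ${\cal T}$ counts $1$ if two planes $L/2$ apart have the same dominant color, and $-1/(q-1)$ otherwise.
- The bulk quantity $Q$ counts $1$ if color 1 dominates the lattice, and $-1/(q-1)$ otherwise.
- The magnetization is $M=N\langle q\max_a\rho_a-1\rangle/(q-1)$. The exponent is defined by $M\sim L^{\cal Y}$ at the transition.

Let $Z$ be the partition function and $\psi(J,H)=\lim N^{-1}\log Z$. The spontaneous magnetization is $m(J)=(q\,\partial^+_{H_1}\psi-1)/(q-1)$, and $J_c=\inf\{J:m>0\}$. The latent heat $\Lambda(J)$ is the jump of $\partial_J\psi$. We use two standard facts [3]: $m$ is nondecreasing, and $\Lambda>0$ implies $m>0$. The central quantity will be the amplitude

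$$A=Z\,e^{-N\psi}.$$

Scaling with exponent $D$ at a first-order transition was predicted in [4]. Borgs, Kotecký and Miracle-Solé [5] proved that $\Lambda(J_c)>0$ and $A\to q+1$ for each $D\ge2$ when $q$ is sufficiently large. Their contour expansion does not reach small $q$, although its conclusions are used there numerically [6]. Discontinuity itself is known for each $q\ge3$ in high enough dimension [7], and for $D=2$, $q>4$ [8]. A discontinuity alone does not give ${\cal Y}=D$, since the ordered phases might have vanishing weight on a finite lattice at $J_c$.

## Exact Results

The first result reduces the problem to the amplitude. With $m$ and $\Lambda$ taken at $J_c$, put

$$w_1=e^{t\Lambda+hm(q-1)/q},\qquad w_2=e^{t\Lambda-hm/q},\qquad W=1+w_1+(q-1)w_2 .$$

**Theorem 1.** *Let $D\ge2$ and $\Lambda(J)>0$. Then $\liminf A\ge q+1$ as all sides tend to infinity. If $A\to q+1$ along cubes, then $J=J_c$. Moreover, at coupling $J_c+t/N$ and field $H=(h/N,0,\dots,0)$,*

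$$M/N\to m\,(1-1/W),\qquad Q\to(w_1-w_2)/W. \tag{1}$$

*In particular $M/L^D\to mq/(q+1)>0$ at $J_c$, so that ${\cal Y}=D$.*

The main result removes the hypothesis of large $q$ from the theory of [5].

**Theorem 2.** *There is $D_0$ such that, for all $D\ge D_0$ and all $q\ge3$, we have $\Lambda(J_c)>0$ and, at $J_c$,*

$$A=q+1+O(e^{-bL}),\qquad {\cal T}=\frac q{q+1}+O(e^{-bL}) \tag{2}$$

*for some $b>0$. The limits (1) hold, together with ${\cal T}\to1-1/W$.*

The data therefore collapse in the variable $L^D(J-J_c)$. Together with [5], Theorems 1 and 2 give (1) and ${\cal Y}=D$ for all but finitely many pairs $(D,q)$ with $D\ge2$, $q\ge3$.

For the remaining pairs we have a finite test. Let $Z_\alpha(n)$ be the partition function on the lattice with sides $n_iL$, with the colors shifted by $\alpha_i$ modulo $q$ across the boundary in direction $i$. Put $|n|=n_1\cdots n_D$ and $v=e^J-1$. On the cube of side $L$ define

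$$z_d=Z_{(1,0,\dots,0)},\qquad z_o=(Z_0-z_d)/q,\qquad \tau=\log(z_o/z_d).$$

A twist should leave a disordered phase unaffected and suppress an ordered one. We measure the departure from this picture by

$$u=\max_{\alpha\in\mathbb Z_q^D,\ n\in\{1,2,3\}^D}\left|\frac{Z_\alpha(n)}{z_d^{|n|}}-1-q\,\delta_{\alpha,0}\,e^{|n|\tau}\right| . \tag{3}$$

**Theorem 3.** *For every $D\ge2$ and $q\ge3$ there is $c_0>0$ with the following property. Suppose that for one even $L\ge4$ and some $0<g\le1$, $\tau$ rises from $-6^{-D}$ to $6^{-D}$ over an interval of couplings on which*

$$d\tau/d\log v\ge gL^D\qquad\text{and}\qquad u\le c_0g^2 .$$

*Then the interval contains $J_c$, $\Lambda(J_c)>0$, and $A\to q+1$ at $J_c$. Hence (1) holds and ${\cal Y}=D$.*

The idea of improving transfer-matrix estimates by doubling in all directions comes from OpenAI's proof of the Haldane gap. Grover extended it to higher dimensions and to near degeneracy [9]. Theorem 3 applies it to phases not related by symmetry, where the coupling must be tuned at every scale and a latent heat must be extracted.

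## The Method

Distances are graph distances. A lattice *of size $L$* has even sides between $L$ and $2L$. Positive constants $b$ and $C$ do not depend on $L$ and may change from line to line. We write $Z(\cdot)$ for the total weight of an event.

### Two inequalities

The transfer matrix $V$ along any axis is symmetric. Since the sides are even, ${\rm Tr}\,V^{2L_i}\le({\rm Tr}\,V^{L_i})^2$. Doubling all sides repeatedly gives, for every $J$ and $H$,

$$Z\ge e^{N\psi}. \tag{4}$$

In the random-cluster representation [3], $Z=\sum_\omega v^{|\omega|}q^{k(\omega)}$, where $\omega$ is the set of open bonds and $k(\omega)$ the number of clusters. The clusters are then colored independently and uniformly. Let $F$ be the event that all clusters have diameter less than $L/4$. On a large lattice of size $L$,

$$Z(F)\le e^{N\psi}. \tag{5}$$

To prove this, fix a bond and condition on $F$. Reveal all clusters that reach farther than $L/4+1$ from the bond. None of them touches it. What remains is a subgraph of $\mathbb Z^D$ carrying the free measure, conditioned on a decreasing event.

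By the FKG inequality and monotonicity in the graph, the bond is open with probability at most that of a bond in a much larger periodic cube. Hence the derivative of $N^{-1}\log Z(F)$ with respect to $v$ is at most that of the pressure of this cube. Both functions equal $\log q$ at $v=0$. Integrating, and letting the cube grow, gives (5).

### The weights of the phases

Put $X=(E/N,\rho)$, and let $\nu_N$ be $A$ times the law of $X$. Let ${\cal K}(J)$ be the set of subgradients of the convex function $\psi$ at $(J,0)$.

**Lemma 1.** *Suppose that $A$ stays bounded and $\nu_N\to\nu$ as all sides tend to infinity. Then $\nu$ is carried by ${\cal K}$. Every face of ${\cal K}$ on which a linear function is maximal has mass at least $1$.*

*Proof.* The derivative of $\psi$ in a direction $\theta$ is $f(\theta)=\max_{\cal K}\theta\cdot y$. The exponential Chebyshev inequality shows that $\theta\cdot X\le f(\theta)$ holds $\nu$-almost everywhere. By (4) and convexity,

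$$\int e^{\theta\cdot X}d\nu_N\ge\exp N\big[\psi((J,0)+\theta/N)-\psi(J,0)\big]\ge e^{f(\theta)} .$$

Pass to the limit, replace $\theta$ by $s\theta$, and let $s\to\infty$. ∎

*Proof of Theorem 1.* The set ${\cal K}$ is invariant under color permutations. It contains two different energies and, since $m>0$, a nonuniform $\rho$. Its dimension is therefore $q$. A compact convex set is the closed convex hull of its exposed points [10], so there are at least $q+1$ of these. Each has mass at least 1, which proves $\liminf A\ge q+1$.

If $A\to q+1$, then ${\cal K}$ has exactly $q+1$ vertices, and $X$ is asymptotically uniform on them. A vertex with nonuniform $\rho$ has an orbit of at least $q$ points of equal energy. Since two energies occur, this orbit has exactly $q$ points, and the last vertex $y_0$ has uniform $\rho$.

An orbit of size $q$ consists of vectors with one coordinate $(1+(q-1)m')/q$ and all others $(1-m')/q$. Independent coloring of the clusters gives $\langle(\rho_1-1/q)^3\rangle\ge0$. This forces $m'>0$, and so $m'=m$.

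As $J'\to J$ from one of the two sides, ${\cal K}(J')$ shrinks to $y_0$, so $m(J')\to0$. Monotonicity shows that this is the side $J'<J$. Hence $J=J_c$, and the energy of $y_0$ lies $\Lambda$ below that of the other vertices.

Finally, the perturbation multiplies the weights by the bounded factor $e^{tE/N+h\rho_1}$. The vertices acquire relative weights $1,w_1,w_2,\dots,w_2$. Near $y_0$ the counter of $Q$ has mean zero by symmetry. This gives (1). ∎

### The finite test

*Proof of Theorem 3.* Assume $|\tau|\le6^{-D}$ and $u$ small, and divide each $Z_\alpha(n)$ by $z_d^{|n|}$. Constants in this proof depend only on $D$ and $q$.

Fix a direction $i$, the other sides, and the other twists $\alpha_\perp$. The transfer matrix commutes with the cyclic shift of colors. A Fourier transform in $\alpha_i$ therefore gives, for each charge $r\in\mathbb Z_q$, a trace

$$T_k=\sum_jx_j^k,\qquad k=n_i,\quad x_j\ge0 .$$

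Put $\zeta=e^{\tau|n|/n_i}$. By (3), $T_1,T_2,T_3$ are within $O(u)$ of the power sums of the following lists.

| | $r=0$ | $r\ne0$ |
|---|---|---|
| $\alpha_\perp=0$ | $1,\zeta$ | $\zeta$ |
| $\alpha_\perp\ne0$ | $1$ | empty |

No list has more than two members. So the third elementary symmetric function $e_3$ of the $x_j$ is $O(u)$, and so is $e_k\le e_3e_1^{k-3}$ for $k\le6$. By Newton's identities the approximation extends to $T_4,T_5,T_6$. Treating the directions in turn, we extend (3) to $n\in\{1,\dots,6\}^D$ with error $O(u)$.

Now take $n\in\{2,4,6\}^D$. For an empty list, $T_1=O(u)$, so $T_{2k}=O(u^2)$. Thus $Z_\alpha(n)$ is independent of $\alpha_i$, up to $O(u^2)$, whenever $\alpha_\perp\neq0$. Since $D\ge2$, all $Z_\alpha(n)$ with $\alpha\ne0$ equal one number $z_d(n)$ up to $O(u^2)$. Put $z_o(n)=(Z_0(n)-z_d(n))/q$.

For a list with one member, $e_2=O(u)$ and $\max_jx_j\ge T_2/T_1$ is bounded below. The other $x_j$ therefore sum to $O(u)$, and

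$$T_{2k}=T_2^k+O(u^2).$$

In every direction, both $z_d(n)$ and $z_o(n)$ are such traces up to $O(u^2)$. Applying the last relation in each direction gives $z(2n)=z(2,\dots,2)^{|n|}+O(u^2)$ for both of them. With primes referring to side $2L$, we have shown

$$u'\le Cu^2,\qquad \tau'=2^D\tau+O(u),\qquad \log z_d'=2^D\log z_d+O(u). \tag{6}$$

Next we control the slope. The numbers $z_d$ and $qz_o$ are the random-cluster weights of two complementary events, according to whether the twist frustrates no open cycle or some open cycle. So the first two derivatives of $\tau$ in $\log v$ are $O(N)$ and $O(N^2)$. In particular the interval has length at least $b/N$ in $\log v$.

On this interval $\tau'-2^D\tau$ is $O(u)$ and has second derivative $O(N^2)$. Its first derivative is therefore $O(N\sqrt u)$. The hypothesis thus holds at side $2L$ on a subinterval, with error $Cu^2$ and with $g$ replaced by $g-C\sqrt u$.

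For small $c_0$ this can be iterated forever, with slopes at least $g/2$. At a common point $J^*$ of the nested intervals, (6) gives $\tau\to0$ and $\log z_d-N\psi\to0$. Hence $A\to q+1$ on all lattices with sides in $\{2^kL,2^{k+1}L\}$, as $k\to\infty$. Since $\log A$ is convex in each even side length, $\limsup A\le q+1$ on all cubes.

Along the cubes of side $2^kL$, the two complementary events have probabilities tending to $1/(q+1)$ and $q/(q+1)$. Their mean numbers of open bonds per site differ by at least $g/2$. If $\psi$ were differentiable in $J$ at $J^*$, that number would converge in probability to a constant. So $\Lambda(J^*)>0$, and Theorem 1 applies. ∎

### Good sites in high dimensions

The rest of this section proves Theorem 2. Put

$$\Delta=2D,\qquad K=\Delta J,\qquad K_q=\frac{2(q-1)}{q-2}\log(q-1).$$

We have $2\log q\le K_q\le4\log q$ and $K_q\sim2\log q$ as $q\to\infty$. The ratio $K_q/q$ decreases from $\frac43\log2$.

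Let $p^0$ be the uniform probability vector. For $a\ge1$, let $p^a$ have entry $(q-1)/q$ at $a$ and $1/(q(q-1))$ elsewhere. At $K=K_q$, these $q+1$ vectors are exactly the maximizers of the mean-field functional [11]

$$\Phi(\rho)=-\sum_a\rho_a\log\rho_a+\tfrac K2|\rho|^2 .$$

Put $\lambda=0.99$. Since $\frac{17}{12}\log2<\lambda$, we can fix $\eta\le1/100$ such that

$$\frac{17}{16}(1+\eta)\frac{K_q}q\,e^{24\eta K_q}\le\lambda\qquad\text{for all }q\ge3 . \tag{7}$$

Put $\varepsilon=\eta/400$. We work in the interval $I$ of couplings with $|K/K_q-1|\le\kappa$, where $\kappa\le\eta\varepsilon$ is fixed in Lemma 4. The dimension will be larger than an absolute constant.

Let $\mu_x$ be the average of $s_y$ over the neighbors of $x$. Given all other spins, $\sigma_x$ has law $\pi(\mu_x)$, where $\pi(\mu)_a\propto e^{K\mu_a}$. Call $x$ *good* if

$$\max_{y\sim x}|\mu_y-\mu_x|\le\varepsilon\qquad\text{and}\qquad\Big|\mu_x-\frac1\Delta\sum_{y\sim x}\pi(\mu_y)\Big|\le\varepsilon ,$$

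and *bad* otherwise. Call $x$ *$c$-regular* if $|\mu_x-p^c|\le\eta$.

Write $\pi(\mu)=\pi^*(K\mu/K_q)$, so that $\pi^*(p^c)=p^c$. If every coordinate of $w$ is within $3\eta$ of that of $p^c$, then

$$\pi^*(w)\le e^{6\eta K_q}p^c\quad\text{coordinatewise.} \tag{8}$$

The Jacobian of $\pi^*$ is $K_q$ times the covariance matrix of $\pi^*(w)$. The covariance matrix of $p^c$ has largest eigenvalue $1/q$. By (7) and (8), $\pi^*$ is $\lambda$-Lipschitz in this region.

If a good site $x$ has a $c$-regular neighbor, it follows that $|\mu_x-p^c|\le\varepsilon+\lambda(\eta+2\varepsilon+\kappa)\le\eta$. Thus *regularity spreads through connected sets of good sites.*

**Lemma 2.** *Any $j$ sites at mutual distances greater than $6$ are all bad with probability at most $\delta^j$, where $\delta=e^{-bD}$ and $b$ is absolute.*

*Proof.* At least half of the sites violate the same condition, so it suffices to treat each condition separately.

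For the second condition, fix all spins except the neighbors of the $j$ sites. These neighbors are then independent, with laws $\pi(\mu_y)$. Each norm has mean at most $\Delta^{-1/2}$, and one spin changes it by at most $\sqrt2/\Delta$. The bounded differences inequality [12] gives $e^{-j\Delta\varepsilon^2/4}$.

If the first condition fails at $x_i$, some coordinate of some $\mu_{x_i}-\mu_{y_i}$, with $y_i\sim x_i$, exceeds $\varepsilon^2/2$ in modulus. There are $(2q\Delta)^j$ choices of neighbors, colors and signs.

Let $P$ be the operator that averages over neighbors, and $\nabla$ the lattice gradient, so that $\nabla^*\nabla=\Delta(1-P)$. The sum of the chosen differences is $(Pf,s)$, where $f=\nabla^*\chi$ and the bond field $\chi$ has $j$ entries $\pm1$. Gaussian domination [13] states that

$$\big\langle e^{\theta(Pf,s)}\big\rangle\le\exp\Big[\frac{\theta^2}{2K}\big(f,P^2(1-P)^{-1}f\big)\Big].$$

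Use $P^2(1-P)^{-1}=P^2+P^3+P^4(1-P)^{-1}$ and the separation of the sites. The first two terms contribute at most $2\|Pf\|^2=4j/\Delta$. The last contributes at most $\Delta\|P^2\chi\|^2\le3j/\Delta$. The probability is therefore at most

$$\big(2q\Delta\,e^{-\varepsilon^4K\Delta/56}\big)^j .$$

Since $K\ge\log q$, this bound is uniform in $q$. ∎

After doubling $\delta$, Lemma 2 also holds for two independent configurations, a site being called bad when it is bad in either. The next lemma applies in both settings. Configurations are extended periodically to $\mathbb Z^D$.

**Lemma 3.** *With probability $1-O(e^{-bL})$, the good sites have exactly one infinite component, the* sea. *It contains a fraction at least $1-\eta$ of every line parallel to an axis. Each component of its complement has diameter less than $L/10$. The sites of such a component that are adjacent to the sea are bad, and are connected by steps of length at most $2$.*

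*Proof.* Group the bad sites into *islands*, connected by steps of length at most 6. Alternate sites of a shortest chain in an island are more than 6 apart. So a shortest chain with $j$ sites starts at a given site with probability at most $\theta^j$, where $\theta=(\Delta+1)^6\delta^{1/2}$. This is small for large $D$. Hence all islands have diameter less than $L/10$, except with probability $O(e^{-bL})$.

We use the following fact [14]. If a subset of $\mathbb Z^D$ and its complement are both connected, its inner boundary is connected by steps of length at most 2.

Apply it to a component $U$ of the complement of a good component. The inner boundary of $U$ is bad, so it lies in one island. Therefore $U$ or its complement is finite. This gives uniqueness of the infinite good component, and the assertions about its complement.

It also shows that every finite good component is surrounded by one island. On a given line, a site outside the sea thus lies in the arc spanned by the points of some island on that line.

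If such arcs cover more than $\eta L_i$ sites, a disjoint subfamily covers at least $\eta L_i/3$. There are at most $3^{L_i}$ families of disjoint arcs. An arc of $l$ sites requires a chain of at least $l/6$ sites, and chains in different islands are more than 6 apart. The probability is at most

$$3^{L_i}(2\theta^{1/6})^{\eta L_i/3}\le e^{-L}.$$

Summing over the lines completes the proof, including the existence of the sea. ∎

Let ${\cal S}_c$ be the event that the conclusions of Lemma 3 hold and the sea is $c$-regular.

**Lemma 4.** *One can choose $\kappa$ so that, throughout $I$, one of ${\cal S}_0,\dots,{\cal S}_q$ holds with probability $1-O(e^{-bL})$. With this probability it is ${\cal S}_0$ at the lower end of $I$, and it is not ${\cal S}_0$ at the upper end.*

*Proof.* Let ${\cal A}$ be the set of probability vectors farther than $\eta$ from all the *permitted* $p^c$. At the lower end only $p^0$ is permitted. At the upper end only $p^1,\dots,p^q$ are permitted. Elsewhere all are.

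Put $\Omega(\mu)=\sum_ae^{K\mu_a}$ and $\Phi^*=\max\Phi$. With $\mu$ the average of $\Delta$ spins, define

$$\Xi({\cal A})=\frac1\Delta\log\sum_{\sigma_1,\dots,\sigma_\Delta:\ \mu\in{\cal A}}\Omega(\mu)^\Delta .$$

We claim that for some $\gamma>0$ and all large $D$,

$$\Xi({\rm all})\le2\Phi^*+\gamma K/10,\qquad \Xi({\cal A})\le2\Phi^*-\gamma K. \tag{9}$$

First let $q$ be large. Take $\kappa=\eta\varepsilon$ and $\gamma=\kappa/3$, and write $K=2(1+t)\log q$. If $x=\max_a\mu_a$, then $\Omega\le q+Ke^{Kx}$. At most $q\,2^\Delta q^{\Delta(1-x)}$ configurations have this value of $x$. Also $2\Phi^*\ge\max(2\log q,K)$. The contribution of a given $x$ to $(\Xi-2\Phi^*)/\log q$ is therefore at most

$$\max\{2-x,\ 1+x+2tx\}-2-2\max(t,0)+o(1),$$

where $o(1)$ is small once both $q$ and $D$ are large.

Without the $o(1)$, this expression is at most $-\min(x,1-x)$. Distance greater than $\eta$ from $p^0$ implies $x>\eta^2$. Distance greater than $\eta$ from all other $p^a$ implies $x<1-\eta^2$. At the ends of $I$ we have $t=\pm\kappa+o(1)$. In each of the three cases the expression is at most $-\kappa$ on ${\cal A}$. This proves (9) for all $q$ above an absolute constant.

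For each of the finitely many remaining $q$, use $\log\Omega(\mu)\le\Phi^*+K|\mu|^2/2$ and count empirical distributions. This gives

$$\Xi({\cal A})\le\sup_{\cal A}\Phi+\Phi^*+q\log(\Delta+1)/\Delta ,$$

and likewise for $\Xi({\rm all})$. For small $\kappa$, all maximizers of $\Phi$ lie within $\eta/2$ of some $p^c$. At the ends of $I$ this $p^c$ is permitted, because $\Phi$ differs from its value at $K_q$ by $(K-K_q)|\rho|^2/2$. Compactness gives (9).

Let $n_{\cal A}$ be the number of odd sites with $\mu_x\in{\cal A}$. Sum over the odd spins. Each even spin then occurs in $\Delta$ factors, so Finner's generalized Hölder inequality [15] gives

$$Z\big\langle e^{\gamma Kn_{\cal A}}\big\rangle\le\big(e^{\Delta\Xi({\rm all})}+e^{\Delta(\gamma K+\Xi({\cal A}))}\big)^{N/2\Delta}.$$

Jensen's inequality gives $Z\ge e^{N\Phi^*}$. Hence

$$\Pr(n_{\cal A}\ge N/4)\le e^{-\gamma KN/5+N/\Delta}.$$

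The sea contains more than $N/4$ odd sites. So, with the stated probability, one of them is $c$-regular for a permitted $c$. Regularity then spreads to the whole sea. ∎

On ${\cal S}_c$, the color fractions of every lattice plane, and of the whole lattice, are within $4\eta$ of $p^c$. The energy per bond, $N^{-1}\sum_x\mu_x\cdot s_x$, is within $6\eta$ of $|p^c|^2$. Note that $|p^0|^2\le1/3$, while $|p^a|^2\ge1/2$ for $a\ge1$.

### Short-ranged connections within a phase

We consider two processes of bonds, which are independent given the spins $\xi_x$.

(a) For $c=0$, take one configuration $\xi=\sigma$ and its random-cluster bonds. Put $B(\xi_x,\xi_y)=s_x\cdot s_y$ and $p=p^0$.

(b) For $c=1$, take two independent configurations $\xi=(\sigma,\sigma')$. Put $B=\max\{0,(s_x-s_x')\cdot(s_y-s_y')\}$ and $p=p^1\otimes p^1$. Open a bond with probability $1-e^{-JB}$. This is the two-replica construction of [16].

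In both cases a bond is open with probability at most $JB$. "Regular" will mean $c$-regular in each configuration. There is a function $3/4\le\phi\le1$ such that

$$\sum_{\xi'}B(\xi,\xi')p(\xi')\phi(\xi')\le\frac{17}{16q}\phi(\xi). \tag{10}$$

In (a), take $\phi=1$. In (b), take $\phi=3/4$ if neither color is 1, and $\phi=1$ otherwise. The left side vanishes for equal colors. For unequal colors it equals

$$\frac1q+\frac{3(q-2)}{4q^2(q-1)^2}\qquad\text{or}\qquad\frac2{q^2}+\frac{3(q-2)}{2q^2(q-1)^2},$$

according to whether one of them is 1 or not. After multiplication by $q$ both expressions decrease with $q$, and (10) holds at $q=3$.

**Lemma 5.** *In both cases, the probability that ${\cal S}_c$ holds for each configuration and some open cluster has diameter at least $L/4$ is $O(e^{-bL})$.*

*Proof.* Let $U$ be a disjoint union of paths with $l_i\ge2$ sites, and suppose that each site of $U$ has at most $\eta\Delta$ neighbors in $U$. Fix the spins outside $U$.

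If $U$ is regular for one choice of its spins, then (8) applies at its sites for every choice. Every single-site conditional probability in $U$ is then at most $e^{12\eta K_q}p(\xi)$. By the chain rule, (10) and (7),

$$\Pr(\text{the paths are open and regular}\mid\text{spins outside }U)\le\prod_i2\lambda^{l_i}\Delta^{1-l_i}. \tag{11}$$

Fix $n\ge2$ with $4en^2\lambda^n/\eta\le1/e$. Put $k=\lfloor\eta\Delta/n\rfloor$ and $R=2n+6$. Call $x$ *crowded* if there are $k$ disjoint open regular paths of $n$ sites, each containing a neighbor of $x$. These paths have at most $\eta\Delta$ sites in all, so (11) applies. Summed over their choices, its right side is at most

$$(2n\Delta\lambda^n)^k/k!\le e^{-k}. \tag{12}$$

A *defect* is a bad or crowded site. A regular site farther than $n+2$ from all defects is *clear*. Form a graph on the defects and clear sites. Join two clear sites if an open bond connects them. Join a defect to every vertex within distance $R$.

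Suppose that the event of the lemma occurs, together with the conclusions of Lemma 3 for $\xi$. The sea of $\xi$ lies in the sea of each configuration, so it is regular.

Take an open path with ends at least $L/4$ apart, and keep the part between its first and last visits to the sea. Replace each excursion from the sea by a chain of bad sites along the boundary of the component visited. Then replace each site that is not clear by a defect within distance $n+2$. For large $L$ we obtain a walk in our graph with ends at least $L/30$ apart.

Choose a shortest path between these ends. It has $j$ defects, separated by $j+1$ possibly empty runs of clear sites. Select alternate defects. They are more than $R$ apart, by minimality. From each run keep the longest initial piece whose number of sites $l_i$ is a multiple of $n$.

Let $U$ consist of the kept pieces and of the $k$ paths belonging to each selected crowded defect. We check that (11) applies to $U$.

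- A kept site has at most $(k-1)n$ kept neighbors. Otherwise, cutting the pieces into blocks of $n$ sites would show that it is crowded.
- The paths of a crowded defect lie within distance $n$ of it. They are therefore adjacent neither to kept sites nor to the paths of another selected defect.

Moreover, $U$ is farther than 2 from every selected bad site. The badness of these sites is thus decided by the spins outside $U$, and Lemma 2 and (11) may be multiplied.

Now sum over all choices. A kept piece with a given start contributes at most $2\lambda^{l_i}$. A selected defect contributes at most $\delta+e^{-k}$, by (12). The positions of each defect and of the start of the next run have at most $(\Delta+1)^{2R+n}$ choices. Finally,

$$\sum_il_i+(2R+n)j+n\ge L/30 .$$

Put $C_1=2/(1-\lambda e^{1/200})$, which is finite and positive. The total is at most

$$N\,e^{-(L/30-n)/200}\sum_{j\ge0}C_1^{\,j+1}\Big[\big(e^{1/200}(\Delta+1)\big)^{2R+n}(\delta+e^{-k})^{1/2}\Big]^j .$$

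The series converges for large $D$, because $n$ and $R$ are absolute while $\delta+e^{-k}$ is exponentially small in $D$. ∎

### The amplitude

*Proof of Theorem 2.* Say that a set of spins has type $a\ge1$ if more than half of them have color $a$, and type 0 if there is no such color. Let $O_c$ be the event that the lattice has type $c$. Put $z_c=e^{-N\psi}Z(O_c)$, so that $A=z_0+qz_1$. Write $r=Ce^{-bL}$.

Up to probability $r$, the event $O_c$ coincides with ${\cal S}_c$. It also coincides, to this accuracy, with the event that all planes normal to a given axis have type $c$. Lemma 5(a) and (5) give

$$z_0\le1+rA,\qquad\text{hence}\qquad A\le2(1+qz_1). \tag{13}$$

Double a shortest side, and mark the new quantities by a tilde. A configuration on the doubled lattice is a pair $(\sigma,\sigma')$ on the original one, with the two copies interchanged across a seam.

Write the Boltzmann factor of a bond, for the pair, as $\Gamma_0+\Gamma_1$. Here $\Gamma_0$ is the smaller of the factors before and after interchanging the two colors at one end. Then $\Gamma_0$ is unchanged by an interchange at either end, and $\Gamma_1$ by an interchange at both ends. For two independent copies, choosing $\Gamma_1$ on the open bonds gives exactly process (b).

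Suppose that all open clusters have diameter less than $L/4$. In each cluster that crosses the seam, interchange the colors on one side of the seam. For fixed open bonds, this is a bijection onto the configurations of the doubled lattice. It preserves the weight and the total number of spins of each color. So it maps $O_1\times O_1$ into $O_1$, and Lemma 5(b) gives

$$\tilde z_1\ge z_1^2-rA^2 .$$

If $z_1\ge1$, then (13) turns this into $\log\tilde z_1\ge2\log z_1-Cr$. If $\log z_1$ exceeded $Cr$, the excess would at least double at every doubling. Then $\log z_1$ would grow in proportion to $N$, contrary to the definition of $\psi$. Throughout $I$ we therefore have

$$z_c\le1+Cr,\qquad A\le q+1+Cr. \tag{14}$$

Lemma 1 now applies to the faces of ${\cal K}$ of least and greatest energy. By Lemma 4, both one-sided derivatives of $\psi/D$ avoid the interval $(\frac13+6\eta,\frac12-6\eta)$. They lie below it at the lower end of $I$ and above it at the upper end. So $\Lambda(J)>0$ for some $J\in I$. By Theorem 1 and (14), $J=J_c$, the limits (1) hold, and every $z_c$ tends to 1.

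To obtain the rate, restrict the transfer matrix to planes of type $c$. It remains symmetric, so the trace inequality behind (4) gives

$$\tilde z_c\le z_c^2+Cr .$$

For small $Cr$, the map $z\mapsto z^2+Cr$ sends $[0,1-2Cr]$ into itself. Since $z_c\to1$ under repeated doubling, we must have $z_c>1-2Cr$ from the start. Thus $z_c=1+O(r)$ for all $c$, which proves the first part of (2).

Given bonds in $F$, no cluster meets both surfaces. Their dominant colors are then independent and uniform, so the surface counter has mean zero. Outside $F$, Lemmas 4 and 5 show that the counter equals 1 except with probability $O(r)$. Hence ${\cal T}=1-\Pr(F)+O(r)$. By (5) and Lemma 5(a),

$$\Pr(O_0)-O(r)\le\Pr(F)\le1/A ,$$

and both bounds equal $1/(q+1)+O(r)$. This proves the second part of (2).

The counter therefore has mean $O(r)$ on $O_0$, and mean $1-O(r)$ on the other $O_a$. Reweighting as in Theorem 1 gives ${\cal T}\to1-1/W$. ∎

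In conclusion, the exponent ${\cal Y}=D$ proposed in ref. [2] is exact for all $q\ge3$ in high dimensions, and so for all but finitely many pairs $(D,q)$. Our $D_0$ is very large and has not been estimated. The three-dimensional models simulated in [2] are not settled here. For them, Theorem 3 gives a sufficient condition involving finitely many lattices, which we have not checked.
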